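\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lp}{\textnormal{L}}
\newcommand{\Hs}{\textnormal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ffi}{\varphi}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\sw}{\mathsf{w}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{Propo}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{From non-local to classical SKT systems:\\ triangular case with unbounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Moussa proved that strictly triangular non-local cross-diffusion systems converge to their local counterpart when the kernels tend to Dirac masses, provided that the diffusion coefficients are bounded. We prove this convergence with no growth condition on these coefficients, for integrable initial data, arbitrary kernels, any number of species and any dimension. The coefficients need only be continuous when the reaction rates are sublinear. They are taken of class $\mathscr{C}^2$ when the rates grow linearly, as in the Shigesada-Kawasaki-Teramoto model. Counterexamples show that continuity is not sufficient in the latter case and that strict triangularity cannot be dropped. We also answer negatively Moussa's uniqueness question for the dual of the Kolmogorov equation.
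\end{abstract}

\section{Introduction}

The model of Shigesada, Kawasaki and Teramoto \cite{SKT} (SKT) describes competing populations whose individuals move faster in crowded places. For densities $u_1,\dots,u_I\geq0$ it reads
\begin{equation}\label{SKT}
\partial_t u_i-\Delta\Big[\Big(d_i+\sum_j a_{ij}u_j\Big)u_i\Big]=\Big(b_i-\sum_j s_{ij}u_j\Big)u_i,
\end{equation}
with $d_i>0$ and $a_{ij},s_{ij}\geq 0$. Starting from an individual-based model, Fontbona and Méléard \cite{FM} obtained systems of this kind, with general nonlinear coefficients, in which the densities interact through convolution kernels. They asked whether the local system is recovered when the kernels concentrate.

We study this question for strictly triangular systems on the torus. Writing $\tilde u_i^n:=u_i^n\star\rho_i^n$ (convolution in space), the non-local system is
\begin{equation}\label{NL}
\partial_t u_i^n-\Delta\big[a_i(\,\cdot\,,\tilde u^n_{i+1},\dots,\tilde u^n_I)\,u_i^n\big]=r_i(\tilde u_1^n,\dots,\tilde u_I^n)\,u_i^n,\qquad 1\leq i\leq I,
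\end{equation}
and its expected limit is
\begin{equation}\label{LOC}
\partial_t u_i-\Delta\big[a_i(\,\cdot\,,u_{i+1},\dots,u_I)\,u_i\big]=r_i(u_1,\dots,u_I)\,u_i,\qquad 1\leq i\leq I.
\end{equation}
Moussa \cite[Theorem 1]{M} justified this limit for $\Lp^2$ data and continuous coefficients, when the $r_i$ are sub-affine and bounded from above and the $a_i$ lie between two positive constants. The upper bound on $a_i$ excludes the affine coefficients of \eqref{SKT}; it is lifted in \cite{M} only for two species, one of which has a bounded datum. This bound provides uniqueness for the dual equation $\partial_t\Phi+\mu\Delta\Phi=0$, on which the proof rests. Moussa asks whether uniqueness persists for integrable $\mu$, as a route to unbounded coefficients.

The later convergence results that we know of use other structures. Chen, Daus, Holzinger and Jüngel \cite{CDHJ} treat fully coupled systems under a smallness assumption. Dietert and Moussa \cite{DM} treat systems without reaction that have an additive entropy, with a mollification designed to preserve it; this includes the two-species SKT diffusion when each kernel is the reflection of the other. For the local system itself, global smooth solutions have recently been built for two species and regular data \cite{BDD,Ber,BGZ}. These results do not give estimates for \eqref{NL} that are uniform with respect to the kernels.

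In this paper we remove the upper bound on the $a_i$ and put no growth condition in its place. The route suggested in \cite{M} turns out to be closed: uniqueness for the dual equation fails, even when $\mu$ belongs to every $\Lp^p$, $p<\infty$. Our proof has three ingredients. First, a weighted form of the duality estimate of Pierre and Schmitt \cite{PS}, applied to the sum of the densities and of their convolutions, makes the terms inside the Laplacian uniformly integrable. The absorption argument in this step is close to the one used for local systems in \cite{DLM}. Second, we get compactness for the Kolmogorov equation $\partial_tz-\Delta(\mu z)=g$ from the mere almost everywhere convergence of $\mu$. We freeze the coefficient and use a weak type $(1,1)$ estimate, a scheme borrowed from De Philippis and Rindler \cite{DPR}. These two ingredients settle the case of sublinear reaction rates.

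Lotka-Volterra terms are critical for the duality estimate, and we show that they can really concentrate when the $a_i$ are only continuous. The third ingredient rules this out for $\mathscr C^2$ coefficients. We prove a local duality estimate that requires no upper bound on the diffusion, and use it in an excess decay argument in the tradition of \cite{GM}.

Section~\ref{sec:state} contains the statements. Section~\ref{sec:kol} is devoted to the duality estimates and Section~\ref{sec:proof} to the proofs of the main results. In Section~\ref{sec:com} we answer the question on the dual equation and list what remains open. The Appendix recalls the results that we quote and proves an elementary oscillation lemma.

\section{Notations and main results}\label{sec:state}
\subsection{Notations}

We fix $T>0$ and $N\geq1$, and set $\T^N=\R^N/\mathbb Z^N$ and $Q_T=[0,T[\times\T^N$. For a vector $v$ we write $|v|=\sum_j|v_j|$. We denote by $G$ a non-negative solution of $-\Delta G=\delta-1$ on $\T^N$; it belongs to $\Lp^p$ for some $p>1$. For $P=(t,x)$ we set $\Cy_\ell(P)=\,]t-\ell^2,t+\ell^2[\times B_\ell(x)$, and $\Cy_\ell=\Cy_\ell(0)$. For a distribution $y$ on $\Cy_1$,
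\[
\|y\|_*:=\sup\big\{|\langle y,\Psi\rangle|\,:\,\Psi\in\mathscr D(\Cy_1),\ \|\Psi\|_{\mathscr C^2}\leq1\big\}.
\]

\subsection{Statements}

Solutions are understood in the sense of distributions (Definition~\ref{def:sol}). We say that $r_i$ is \emph{sub-affine} if $|r_i(v)|\lesssim1+|v|$. We say that $a_i$ is of class $\mathscr C^2$ if it is the restriction of a $\mathscr C^2$ function on $\R\times\T^N\times\R^{I-i}$; no bound on its derivatives is required.

\begin{thm}\label{thm:main}
For $1\leq i\leq I$, let $a_i:\overline{Q_T}\times\R_+^{I-i}\to\R$ and $r_i:\R_+^I\to\R$ be continuous, with $a_i\geq\alpha>0$ and $r_i$ bounded from above. Let $\rho_i^n$ be smooth probability densities with $\rho_i^n\rightharpoonup\delta$. Let $u^n=(u_i^n)_i$ be non-negative solutions of \eqref{NL}, whose initial data converge in $\Lp^1(\T^N)$ to $u^{in}$. Then the following holds along a subsequence.
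\begin{itemize}
\item[$(i)$] In $\Lp^1(Q_T)$, $u_i^n\to u_i$ and $a_i(\,\cdot\,,\tilde u^n_{i+1},\dots,\tilde u_I^n)u_i^n\to a_i(\,\cdot\,,u_{i+1},\dots,u_I)u_i$.
\item[$(ii)$] The limit $u$ solves \eqref{LOC} with initial datum $u^{in}$ in each of the following cases:
\begin{itemize}
\item[$(a)$] $r_i(v)=o(|v|)$ as $|v|\to\infty$, for all $i$;
\item[$(b)$] the $r_i$ are sub-affine and the $a_i$ are of class $\mathscr C^2$;
\item[$(c)$] the $r_i$ are sub-affine and the $a_i$ are bounded.
\end{itemize}
\item[$(iii)$] In cases $(b)$ and $(c)$, $u^n\to u$ in $\Lp^2([\tau,T]\times\T^N)$ for every $\tau>0$, and in $\Lp^2(Q_T)$ if the initial data converge in $\Lp^2(\T^N)$.
\end{itemize}
\end{thm}

\begin{remark}
Moussa's theorem is case $(c)$ with a fixed $\Lp^2$ datum, and our proof of this case uses his stability result. Case $(b)$ contains the system \eqref{SKT} with $a_{ij}=0$ for $j\leq i$.
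\end{remark}

\begin{remark}
Solutions of \eqref{NL} exist for all non-negative $\Lp^2$ data. Indeed, for fixed $n$ the mass estimate bounds $\tilde u^n$ pointwise, so one can truncate $a_i$ and $r_i$ and apply \cite[Theorem 2]{M}.
\end{remark}

Our second result shows that the upper bound cannot simply be erased from Moussa's statement, and that self-diffusion cannot be added to it.

\begin{thm}\label{thm:cex}
Let $N=1$ and $T=1$.
\begin{itemize}
\item[$(i)$] Let $I=3$. There exist $\ep>0$, smooth positive initial data independent of $n$, heat kernels $\rho^n\rightharpoonup\delta$ and continuous coefficients with
\[
1\leq a_1(t,x,v_2,v_3)\leq1+v_2,\quad \tfrac12\leq a_2\leq2,\quad a_3=1,\quad r_1(v)=-\ep v_1,\quad r_2=r_3=0,
\]
for which \eqref{NL} has a sequence of non-negative solutions, no cluster point of which (in $\mathscr D'$) solves \eqref{LOC} with these data.
\item[$(ii)$] There exist a smooth non-decreasing function $a$ lying between two positive constants, even smooth probability densities $\rho^n\rightharpoonup\delta$ and non-negative solutions of
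\[
\partial_tu^n-\Delta[a(u^n\star\rho^n)u^n]=(1-u^n\star\rho^n)u^n,\qquad u^n(0,x)=1+e^{-n}\cos(2\pi nx),
\]
no cluster point of which solves the parabolic problem $\partial_tu-\Delta[a(u)u]=(1-u)u$, $u(0,\cdot)=1$.
\end{itemize}
\end{thm}

\begin{remark}
Both examples extend to any $N$ by adding variables. Draw an arrow from $i$ to $j$ when $a_i$ may depend on the $j$-th species. If this graph has a cycle, we can put a copy of example $(ii)$ at each vertex of the cycle. If it has none, the system is strictly triangular after relabelling. Hence case $(b)$ of Theorem~\ref{thm:main} holds for a given graph if and only if the graph is acyclic.
\end{remark}

The compactness in Theorem~\ref{thm:main} comes from the next lemma, in which the coefficient is not even assumed to be integrable.

\begin{lem}\label{lem:comp}
Let $z_n,\mu_n\geq0$ be measurable on $Q_T$. Assume that $(z_n)_n$ and $(\mu_nz_n)_n$ are uniformly integrable, that $g_n:=\partial_tz_n-\Delta(\mu_nz_n)$ is bounded in $\Lp^1(]0,T[\times\T^N)$, and that $\mu_n\to\mu$ a.e. with $0<\mu<\infty$ a.e. Then $(z_n)_n$ is relatively compact in $\Lp^1(Q_T)$.
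\end{lem}

\section{The Kolmogorov equation}\label{sec:kol}

We treat the density $Z$ and the product $F=\mu Z$ as two unknowns, so that the equation becomes linear with constant coefficients.

\begin{definition}\label{def:sol}
We say that $\partial_tZ-\Delta F=g$ with initial datum $Z^0\in\Lp^1(\T^N)$ if $Z,F,g\in\Lp^1(Q_T)$ and
\[
\forall\ffi\in\mathscr D(Q_T),\qquad-\int_{Q_T}(Z\partial_t\ffi+F\Delta\ffi)=\int_{\T^N}Z^0\ffi(0,\cdot)+\int_{Q_T}g\ffi .
\]
If moreover $F\geq\alpha Z\geq0$ and $g=-\nu\leq0$, the pair $(Z,F)$ is called \emph{admissible}, with absorption $\nu$.
\end{definition}

Admissible pairs are stable under sums and under convolution in space with a probability density. With $W(t):=\int_0^tF$, we have $Z(t)=Z^0+\Delta W(t)-\int_0^t\nu$ for a.e. $t$. In particular, for a.e. $s$ the pair is admissible on $[s,T[$ with datum $Z(s)$.

We will use the following identity, obtained by integrating by parts in space and then in time:
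\begin{multline}\label{eq:id}
\int_0^t\!\!\int\ffi^2\beta(V)\,\partial_tV\Delta V=-\Big[\frac12\int\ffi^2\beta(V)|\nabla V|^2\Big]_0^t+\int_0^t\!\!\int\ffi\,\partial_t\ffi\,\beta(V)|\nabla V|^2\\
-\int_0^t\!\!\int\partial_tV\Big(\frac12\ffi^2\beta'(V)|\nabla V|^2+2\ffi\beta(V)\nabla\ffi\cdot\nabla V\Big).
\end{multline}
When $\partial_tV\geq0$ and $\beta=\exp$, the first term of the last integral controls the second one. This is what allows us to localize without an upper bound on the diffusion.

\subsection{Duality estimates for integrable data}

\begin{Propo}\label{prop:dual}
Let $(Z,F)$ be admissible, with datum $Z^0$ and absorption $\nu$. Set $m=\int Z^0$, $m_k=\int(Z^0-k)_+$, $\psi=G\star Z^0$ and $\Lambda(t)=\int_0^t\!\int F$. For all $k\geq0$, $L>0$ and $\ffi\in\mathscr C^\infty(\T^N)$,
\begin{align}
G\star Z(t)+W(t)&\leq\psi+\Lambda(t)\quad\text{for a.e. }t,\label{d1}\\
\int_{Q_T}\nu\,(1-e^{-\psi/L})&\leq\int Z^0(1-e^{-\psi/L})+m\Lambda(T)/L,\label{d2}\\
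\int_0^t\!\!\int ZF&\leq(k+m_k)\Lambda(t)+\|(Z^0-k)_+\|_{\Lp^2}^2,\label{d3}\\
\int_0^t\!\!\int e^{-\psi}ZF&\leq(k+m_k)\Lambda(t)+m_k,\label{d4}\\
\int_{Q_T}\ffi^2e^{-\psi}ZF&\leq4(1+m)e^{\Lambda(T)}\|\ffi\|_{\Hs^1}^2.\label{d5}
\end{align}
If $\psi$ is bounded, then also
\begin{equation}\label{d6}
\int_{Q_T}ZF+\frac12\int|\nabla W(T)|^2\leq\int Z^0W(T).
\end{equation}
\end{Propo}

\begin{proof}
By convolution and Fatou's lemma we may assume that all functions are smooth in $x$. We have $Z\leq Z^0+\Delta W$. Convolving with $G$ gives \eqref{d1}, and multiplying by $F=\partial_tW$ gives the classical estimate \eqref{d6}. Since $\Delta\psi\leq m$, we have $\Delta(1-e^{-\psi/L})\leq m/L$, and testing the equation with $1-e^{-\psi/L}$ gives \eqref{d2}.

Let $\psi_k=G\star(Z^0-k)_+$, so that $0\leq\psi_k\leq\psi$, and let $V=W-\psi_k$. Then
\[
\partial_tV=F\geq0,\qquad V\geq-\psi,\qquad Z\leq k+m_k+\Delta V.
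\]
We multiply the last inequality by $\ffi^2\beta(V)F$ and use \eqref{eq:id}. The choice $\ffi=\beta=1$ gives \eqref{d3}. The choice $\ffi=1$, $\beta(s)=\min(e^s,1)$ gives \eqref{d4}, because
\[
\int e^{-\psi_k}|\nabla\psi_k|^2=\int(1-e^{-\psi_k})(-\Delta\psi_k)\leq m_k.
\]
Finally take $k=0$ and $\beta=\exp$. Since $-\frac12\ffi^2|\nabla V|^2-2\ffi\nabla\ffi\cdot\nabla V\leq2|\nabla\ffi|^2$,
\[
\int_{Q_T}\ffi^2e^VZF\leq\int\big(m\ffi^2+2|\nabla\ffi|^2\big)e^{V(T)}+\frac12\int\ffi^2e^{-\psi}|\nabla\psi|^2 .
\]
Here $V(T)\leq\Lambda(T)$ by \eqref{d1}. Testing $-\Delta\psi\geq-m$ with $\ffi^2e^{-\psi}$ bounds the last term by $\int(m\ffi^2+2|\nabla\ffi|^2)$. This proves \eqref{d5}.
\end{proof}

The potential of $Z$ becomes bounded instantly. To state this locally, fix an even, compactly supported function $K\geq0$ on $\R^N$, smooth outside the origin, with $-\Delta K=\delta$ in $B_2$.

\begin{lem}\label{lem:pot}
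Let $O\subset\R^{1+N}$ be open and $0\leq\chi\in\mathscr D(O)$. If $Z,F\in\Lp^1(O)$ satisfy $F\geq\alpha Z\geq0$ and $\partial_tZ-\Delta F\leq0$, then $\|K\star(\chi Z)\|_{\Lp^\infty}\leq C\|F\|_{\Lp^1(O)}$, with $C$ independent of $(Z,F)$.
\end{lem}

\begin{proof}
By convolution we may assume that $Z$ and $F$ are smooth. Take $d>0$ and $0\leq\tilde\chi\in\mathscr D(O)$ equal to $1$ within distance $2d$ of the support of $\chi$. If $(t_0,x_0)$ is at distance more than $d$ from this support, then $K\star(\chi Z)(t_0,x_0)\lesssim\int(\chi Z)(t_0)\lesssim\|F\|_{\Lp^1}$, by testing with $\chi$.

Otherwise let $\Phi(t,x)=(e^{\alpha(t_0-t)\Delta}K)(x-x_0)$ for $t<t_0$. As $\Delta K+\delta$ is smooth, $\Delta\Phi\leq C$. Moreover $\Phi$ and $\nabla\Phi$ are bounded where the derivatives of $\tilde\chi$ do not vanish. Hence
\[
\frac{\dd}{\dd t}\int Z\tilde\chi\Phi\leq\int\tilde\chi(F-\alpha Z)\Delta\Phi+\int Z\Phi\,\partial_t\tilde\chi+\int F(2\nabla\tilde\chi\cdot\nabla\Phi+\Phi\Delta\tilde\chi)\lesssim\int F,
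\]
and we integrate up to $t_0$.
\end{proof}

\subsection{A local duality estimate}

The next proposition compares a non-negative solution with a bounded one. All norms are taken on $\Cy_1$, and $\|\cdot\|_p$ is the $\Lp^p$ norm.

\begin{Propo}\label{prop:loc}
Let $Z,F\in\Lp^2(\Cy_1)$ and $0\leq R\in\Lp^\infty(\Cy_1)$ satisfy
\[
F\geq\alpha Z\geq0,\qquad\|Z\|_2+\|F\|_1\leq M,\qquad\partial_tZ-\Delta F=-\nu,\qquad0\leq\nu\leq RZ.
\]
Let $|h|,|g|\leq M$ with $\partial_th=\Delta g$, and set $y=Z-h$, $f=F-g$. For all $L,\eta>0$,
\begin{multline*}
\int_{\Cy_{1/2}}yf\leq C\int_{\Cy_1}\big[(yf)_-+(|f|-L)_+\big]+\eta\big(\|y\|_2+\|f\|_1+\|\min(|f|,L)\|_2\big)^2\\
+C_\eta\big(\|y\|_*+\|f\|_*+\|R\|_2\big)^2,
\end{multline*}
where $C$ depends only on $(N,\alpha,M)$ and $C_\eta$ only on $(N,\alpha,M,\eta)$.
\end{Propo}

\begin{proof}
\emph{Step 1: a potential.} Fix $\chi\in\mathscr D(\Cy_1)$ with $0\leq\chi\leq1$ and $\chi=1$ on $\Cy_{9/10}$, and a smooth probability density $\vartheta$ supported in $]-\frac12,\frac12[$. Let $\zeta=K\star(\chi\nu)\geq0$ and define, on $\Cy_{9/10}$,
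\[
Y(t)=\int\vartheta(s)\Big[-K\star(\chi y)(s)+\int_s^t(f+\zeta)\Big]\dd s .
\]
On this cylinder $\Delta\zeta=-\nu$, so that $\Delta Y=y$ and $\partial_tY=f+\zeta\geq-M$.

We have $\|\chi\nu\|_1\leq M\|R\|_2$, and also $\|\chi\nu\|_1\leq C$ by testing the equation with $\chi$. Therefore $\sup_t\|Y(t)\|_{\Lp^1(B_{9/10})}$ and $\|\partial_tY\|_{\Lp^1(\Cy_{9/10})}$ are bounded both by $C$ and by $C(\|y\|_2+\|f\|_1+\|R\|_2)$. By interior elliptic regularity, the latter quantity also bounds $Y$ in $\Lp^2_t\Hs^2_x(\Cy_{4/5})$. The function $Y+K\star(\chi y)$ is harmonic in $x$, and $|K\star(\chi y)|\leq C$ by Lemma~\ref{lem:pot}. Hence $|Y|\leq C$ on $\Cy_{4/5}$.

For $\Psi\in\mathscr D(\Cy_{4/5})$ and $\bar\Psi=\int\Psi\,\dd t$,
\[
\langle Y,\Psi\rangle=-\langle y,\chi\vartheta\,K\star\bar\Psi\rangle+\Big\langle f+\zeta,\int_t^\infty(\Psi-\vartheta\bar\Psi)\Big\rangle ,
\]
which is at most $C(\|y\|_*+\|f\|_*+\|R\|_2)\|\Psi\|_{\mathscr C^2}$. By the Aubin-Lions lemma \cite[Corollary 4]{Sim}, bounded sets of $\Lp^2_t\Hs^2_x$ with time derivative bounded in $\Lp^1$ are relatively compact in $\Lp^2_t\Hs^1_x$. Ehrling's inequality then gives, for every $\eta'>0$,
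\begin{equation}\label{eq:X}
X:=\|\nabla Y\|_{\Lp^2(\Cy_{4/5})}\leq\eta'(\|y\|_2+\|f\|_1)+C_{\eta'}(\|y\|_*+\|f\|_*+\|R\|_2).
\end{equation}

\emph{Step 2: the energy.} Apply \eqref{eq:id} to $Y$ with $\beta=\exp$ and $\ffi\in\mathscr D(\Cy_{4/5})$ equal to $1$ on $\Cy_{1/2}$. This is justified by convolution: $Y$ is bounded and $\partial_tY,\nabla^2Y\in\Lp^2$, whence $\nabla Y\in\Lp^4$. Put $B=-\frac12\ffi^2|\nabla Y|^2-2\ffi\nabla\ffi\cdot\nabla Y$ and $\gamma=\min(|\nabla Y|,1)$. Then $B\leq C\gamma$ and $|B|\leq C(\gamma+|\nabla Y|^2)$. Since $\partial_tY\geq-M$, it follows that $B\,\partial_tY\leq C(\gamma|\partial_tY|+|\nabla Y|^2)$. Thus
\[
\int\ffi^2e^Y(f+\zeta)y\leq CX^2+C\int_{\Cy_{4/5}}(|f|+\zeta)\gamma .
\]
As $\nu\leq MR+R|y|$, we have $\zeta\leq\zeta_1+\zeta_2$, with $\zeta_1,\zeta_2\geq0$, $\|\zeta_1\|_2\leq C\|R\|_2$ and $\|\zeta_2\|_1\leq C\|R\|_2\|y\|_2$. Using $y\geq-M$, we find
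\begin{gather*}
\int\zeta y_-\leq C\|R\|_2\|y\|_2,\qquad\int\zeta\gamma\leq C\|R\|_2(X+\|y\|_2),\\
\int|f|\gamma\leq X\|\min(|f|,L)\|_2+\int(|f|-L)_+ .
\end{gather*}
The weight $e^Y$ lies between two positive constants. We conclude with Young's inequality and \eqref{eq:X}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Compactness for the Kolmogorov equation}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
After extraction, $z_n\rightharpoonup z$ in $\Lp^1$ and $g_n\rightharpoonup g$ as measures. By Egorov's theorem and uniform integrability, $\mu_nz_n\rightharpoonup\mu z$ and $|\mu_n-c|z_n\rightharpoonup|\mu-c|z$ in $\Lp^1$, for every constant $c>0$. Set $y_n=z_n-z$ and $f_n=\mu_nz_n-\mu z$. Fix $\ep>0$ and consider any subsequence along which $\mathbf 1_{|y_n|>\ep}$ has a weak-$\star$ limit $p$. By Vitali's theorem it is enough to show that $p=0$.

Let $\ffi\geq0$ be a test function supported in a small ball of $]0,T[\times\T^N$, which we view in $\R^{1+N}$. Then
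\[
(\partial_t-c\Delta)(\ffi y_n)=\Delta\big[\ffi(f_n-cy_n)\big]+\big[\ffi(g_n-g)+y_n\partial_t\ffi+f_n\Delta\ffi\big]-2\,\textnormal{div}(f_n\nabla\ffi).
\]
We convolve in space and time with the fundamental solution $\Gamma_c$ of $\partial_t-c\Delta$. Since $\Gamma_c$ and $\nabla\Gamma_c$ are locally integrable, convolution with them is compact from measures with a fixed compact support to $\Lp^1_{loc}$. The contribution of the last two terms therefore tends to $0$ in $\Lp^1_{loc}$.

For the first term we use the weak type estimate \eqref{eq:weak}, together with $|f_n-cy_n|\leq|\mu_n-c|z_n+|\mu-c|z$. If $\ffi=1$ on a ball $B$, we get
\[
\int_Bp\leq\frac{C_N}{c\,\ep}\int\ffi\,|\mu-c|z .
\]
Letting $\ffi$ decrease to the indicator function of $\overline B$ and shrinking $B$, we obtain $p\leq C_N|\mu-c|z/(c\ep)$ a.e. This holds for all rational $c>0$ at once. At a.e. point we can let $c\to\mu(t,x)$, and so $p=0$.
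\end{proof}

\subsection{Passing to the limit in the non-local system}\label{sub:lim}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiplying the unknowns by $e^{-ct}$ with $c$ large, we may assume that $r_i\leq0$. The new $r_i$ depend on $t$, but all assumptions hold uniformly in $t$. Write $\mu_i^n=a_i(\,\cdot\,,\tilde u_{i+1}^n,\dots,\tilde u_I^n)$ and $w_i^n=\mu_i^nu_i^n$. The masses of the $u_i^n(t)$ and the $\Lp^1(Q_T)$ norms of the reaction terms are bounded by the initial masses. In particular, for fixed $n$, the functions $\mu_i^n$ and $r_i(\tilde u^n)$ are bounded. The pair
\[
S_n=\sum_i(u_i^n+u_i^n\star\rho_i^n),\qquad J_n=\sum_i(w_i^n+w_i^n\star\rho_i^n)
\]
is admissible, and its absorption $\nu_n$ dominates each $|r_i(\tilde u^n)|u_i^n$. Its datum $S_n^0$ converges in $\Lp^1$, so $\psi_n=G\star S_n^0$ is bounded in some $\Lp^p$, $p>1$.

\medskip
\emph{Step 1: uniform integrability.} Let $\Lambda_n=\int_{Q_T}J_n=2\sum_i\int_{Q_T}w_i^n$. We use \eqref{d1} on $\{\psi_n>L\}$, and \eqref{d4} with $k=0$ on $\{\psi_n\leq L\}$. For $B,L\geq1$ this gives
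\begin{equation}\label{eq:tail}
\int_{\{S_n>B\}}J_n\leq C\Big(L^{1-p}+\frac{e^L}{B}\Big)(1+\Lambda_n).
\end{equation}
On $\{S_n\leq B\}$ both $u^n$ and $\tilde u^n$ are bounded by $B$, so $w_i^n\leq C_B$ by continuity of $a_i$. Choosing $L$ and then $B$ large, we get $\Lambda_n\leq C+\Lambda_n/2$. Thus $\Lambda_n$ is bounded, and \eqref{eq:tail} shows that $(w_i^n)_n$ is uniformly integrable. The same holds for $u_i^n\leq w_i^n/\alpha$.

\medskip
\emph{Step 2: proof of $(i)$.} As in \cite{M}, we start from the last equation. Suppose that $u_j^n\to u_j$ in $\Lp^1(Q_T)$ for $j>i$. Then $\tilde u_j^n\to u_j$ in $\Lp^1(Q_T)$, so that $\mu_i^n$ converges a.e. after extraction, and Lemma~\ref{lem:comp} applies to $u_i^n$. After $I$ steps, $u^n$ and $\tilde u^n$ converge to $u$ in $\Lp^1$ and a.e. By Vitali's theorem, $w_i^n\to w_i:=a_i(\,\cdot\,,u_{i+1},\dots,u_I)u_i$ in $\Lp^1$. We denote by $S$ and $J$ the $\Lp^1$ limits of $S_n$ and $J_n$.

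\medskip
\emph{Step 3: proof of $(iii)$.} Let $0<\tau<T$. The periodization of $K$ differs from $G$ by a smooth function, so Lemma~\ref{lem:pot} bounds $G\star S_n(t)$ for a.e. $t\in[\tau/2,\tau]$. Restarting at such a time, \eqref{d1} and \eqref{d5} give
\begin{equation}\label{eq:pos}
\|G\star S_n(t)\|_{\Lp^\infty}\leq C_\tau\ \text{ for a.e. }t\geq\tau,\qquad\int_\tau^T\!\!\int\ffi(x)^2S_nJ_n\leq C_\tau\|\ffi\|_{\Hs^1}^2 .
\end{equation}
In particular $S_n$ is bounded in $\Lp^2([\tau,T]\times\T^N)$.

In case $(b)$, the convergence of $u^n$ in this space is Proposition~\ref{prop:smooth} below. In case $(c)$, let $\vartheta(t)\geq0$ be smooth, vanish near $0$ and equal $1$ on $[\tau,T]$. By (M2) in the Appendix, $0\leq\vartheta u_i^n\leq z_n$, where $\partial_tz_n-\Delta(\mu_i^nz_n)=\vartheta'u_i^n$ with zero datum. By (M3), $(z_n)_n$ is relatively compact in $\Lp^2(Q_T)$, and Vitali's theorem gives the same conclusion.

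If the data converge in $\Lp^2$, then \eqref{d3} shows that $\sup_n\int_0^\tau\!\int S_nJ_n\to0$ as $\tau\to0$: choose $k$ large, then use the convergence of $J_n$ in $\Lp^1$. Hence $u^n\to u$ in $\Lp^2(Q_T)$.

\medskip
\emph{Step 4: proof of $(ii)$.} The reaction terms converge a.e., so we only need to prove that they are uniformly integrable. Since $(S_n^0)_n$ is uniformly integrable and $\|1-e^{-\psi_n/L}\|_{\Lp^1}\leq C/L$, estimate \eqref{d2} gives
\[
\sup_n\int_{\{\psi_n>L\}}\nu_n\longrightarrow0\qquad(L\to\infty).
\]
We may thus fix $L$ and work on $\{\psi_n\leq L\}$, where $S_n^2$ is bounded in $\Lp^1$ by \eqref{d4}. In case $(a)$, $|r_i(\tilde u^n)|u_i^n\leq C_\ep S_n+\ep S_n^2$ for every $\ep>0$, and we are done. In cases $(b)$ and $(c)$, $|r_i(\tilde u^n)|u_i^n\lesssim S_n+S_n^2$. Now $S_n^2$ is uniformly integrable on $[\tau,T]\times\T^N$ by Step~3, while \eqref{d4} shows as above that $\sup_n\int_0^\tau\!\int e^{-\psi_n}S_n^2\to0$ as $\tau\to0$.
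\end{proof}

\subsection{Absence of concentration for regular coefficients}

We keep the setting of the previous proof. We use only its Steps 1 and 2 and the bounds \eqref{eq:pos}.

\begin{Propo}\label{prop:smooth}
In case $(b)$, $u^n\to u$ in $\Lp^2([\tau,T]\times\T^N)$ for every $\tau>0$.
\end{Propo}

After extraction we have, as measures on the open set $O=\,]0,T[\times\T^N$,
\[
S_nJ_n\rightharpoonup\lambda,\qquad u_j^nw_k^n\rightharpoonup u_jw_k+D_{jk},
\]
where $0\leq D_{jk}\leq\lambda$ by Fatou's lemma. We want to show that the defects $D_{jk}$ vanish. The effect of the reaction at scale $\ell$ around $P\in O$ is measured by
\[
\omega(\ell)=\ell+\ell^{-N}\int_{\Cy_\ell(P)}S+\ell^{2-N}\lambda\big(\overline{\Cy_\ell(P)}\big).
\]
Throughout, $\ell<1/2$ is so small that $\overline{\Cy_\ell(P)}\subset O$.

\begin{lem}\label{lem:dini}
For $\lambda$-a.e. $P$, the function $\omega(\ell)/\ell$ is integrable near $\ell=0$.
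\end{lem}

\begin{proof}
Fix $\tau>0$ and restrict $\lambda$ and $S$ to $\{t>\tau\}$. By \eqref{eq:pos}, $S\in\Lp^2$ and the projection $\pi$ of $\lambda$ on $\T^N$ belongs to $\Hs^{-1}$. Let $\ell_k=2^{-k}$, $k\geq3$. The heat kernel at time $\ell^2$ is at least $c\ell^{-N}$ on $B_{2\ell}$, so
\[
\sum_k\ell_k^{2-N}\int\lambda(\Cy_{2\ell_k}(P))\,\dd\lambda(P)\lesssim\sum_k\ell_k^2\langle e^{\ell_k^2\Delta}\pi,\pi\rangle\lesssim\|\pi\|_{\Hs^{-1}}^2 .
\]
This takes care of the last term of $\omega$. Next let $g_k(X)=\ell_k^{-N}\lambda(\Cy_{\ell_k}(X))$. For $j\leq k$, Fubini's theorem gives
\[
\int g_jg_k\lesssim\ell_j^{-N}\ell_k^2\int\lambda(\Cy_{2\ell_j}(P))\,\dd\lambda(P).
\]
Summing over $k\geq j$ and then over $j$, we find that $\sum_kg_k\in\Lp^2$. Therefore
\[
\int\Big(\sum_k\ell_k^{-N}\int_{\Cy_{\ell_k}(P)}S\Big)\dd\lambda(P)=\int S\sum_kg_k<\infty .\qedhere
\]
\end{proof}

Fix an index $i$ and $\kappa\in\,]0,1]$, and consider the vector $U^n=(\kappa u_i^n,u_{i+1}^n,\dots,u_I^n)$, indexed by $j\geq i$, with limit $U$. Put $A_j(t,x,U)=a_j(t,x,U_{j+1},\dots,U_I)U_j$. By strict triangularity, $(\kappa w_i^n,w_{i+1}^n,\dots,w_I^n)$ converges to $A(\,\cdot\,,U)$, \emph{with a function $A$ that does not depend on $\kappa$}. This will allow us to make the $i$-th species small.

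Let $Z_j^n$ and $F_j^n$ be the sums of the components of index $\geq j$ of these two vectors, and $Z_j,F_j$ their limits. The pairs $(Z_j^n,F_j^n)$ are admissible, and $Z_j^nF_j^n\rightharpoonup Z_jF_j+D_j$ with $0\leq D_j\leq D_i$. Fatou's lemma applied to $u_j^nw_j^n-\alpha(u_j^n)^2\geq0$, together with the weak convergence of $U^n$ in $\Lp^2_{loc}$, gives
\begin{equation}\label{eq:defect}
\limsup_n\int_{\Cy_\ell(P)}|U^n-U|^2\leq C\,D_i\big(\overline{\Cy_\ell(P)}\big).
\end{equation}
Let $\bar U_\ell$ be the mean of $U$ on $\Cy_\ell(P)$. Given $M\geq1$, we define an excess and a weak oscillation:
\begin{align*}
E(\ell)&=\fint_{\Cy_\ell(P)}\Big[|U-\bar U_\ell|^2+|A(\,\cdot\,,U)|\,(|U|-M-2)_+\Big]+\frac{D_i(\overline{\Cy_\ell(P)})}{|\Cy_\ell|},\\
\sigma(\ell)&=\inf_{c\text{ constant}}\big\|(t,x)\mapsto U(P+(\ell^2t,\ell x))-c\big\|_* .
\end{align*}
The summability of $E$ over scales would not by itself keep the means $\bar U_\ell$ bounded; this is why we also follow $\sigma$.

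\begin{lem}\label{lem:decay}
For every $M\geq1$ there exist $\theta,\ep\in\,]0,\frac12[$ and $C$, independent of $P$, $\ell$ and $\kappa$, with the following property. If $|\bar U_\ell|\leq M$ and $E(\ell)+\omega(\ell)\leq\ep$, then
\[
E(\theta\ell)\leq\tfrac12E(\ell)+C\omega(\ell),\qquad\sigma(\theta\ell)\leq\tfrac12\sigma(\ell)+C\big(E(\ell)+\omega(\ell)\big).
\]
\end{lem}

\begin{proof}
We rescale $\Cy_\ell(P)$ to $\Cy_1$ and keep the same notations. Write $b=\bar U_\ell$, $\omega=\omega(\ell)$ and $e=E(\ell)+\omega$. Constants may depend on $M$.

\medskip
\emph{Step 1: linearization.} Let $R_n=\ell^2\max_j|r_j(\tilde u^n)|$. This function is bounded for fixed $n$, and $R_n\lesssim\ell^2(1+S_n)$. Hence $\limsup_n(\|R_n\|_1+\|R_n\|_2^2)\leq C\omega$. The absorption of $U^n$ is at most $MR_n+R_n|U^n-b|$. Using \eqref{eq:defect}, we see that $\partial_tU-\Delta A(\,\cdot\,,U)=-\nu$, for a vector measure $\nu$ of total variation at most $Ce$ on $\Cy_1$.

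The matrix $\sA=\mathrm D_UA(P,b)$ is bounded and triangular, with diagonal entries $\geq\alpha$. Let
\[
q=A(\,\cdot\,,U)-A(P,b)-\sA(U-b).
\]
Where $|U|\leq M+3$, Taylor's formula gives $|q|\lesssim|U-b|^2+\ell$. Elsewhere $|q|\lesssim|A(\,\cdot\,,U)|+|U-b|^2$. Hence $\|q\|_1\leq Ce$.

Let $\Gamma$ be the fundamental solution of $\partial_t-\sA\Delta$. It is locally integrable and smooth outside the origin, with bounds depending only on $M$. Extend $q$ and $\nu$ by zero and set $H=U-\Gamma*(\Delta q-\nu)$. Then $\|U-H\|_*\leq Ce$ and $\partial_tH=\sA\Delta H$ in $\Cy_1$. Let $\chi\in\mathscr D(\Cy_1)$ equal $1$ on $\Cy_{3/4}$. For any constant vector $c$, the formula $\chi(H-c)=\Gamma*(\partial_t-\sA\Delta)[\chi(H-c)]$ gives
\begin{equation}\label{eq:H}
\|H-c\|_{\mathscr C^1(\Cy_{1/2})}\leq C\|H-c\|_*\leq C(\|U-c\|_*+e).
\end{equation}
Comparing $U$ with $H(0)$ on $\Cy_\theta$, we deduce
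\begin{equation}\label{eq:sig}
\sigma(\theta\ell)\leq C\theta\,\sigma(\ell)+C_\theta\,e .
\end{equation}
With $c=b$, \eqref{eq:H} also gives $\|H-b\|_{\mathscr C^1(\Cy_{1/2})}\leq Ce^{1/2}$. In particular $|H|\leq M+1$ on $\Cy_{1/2}$ if $\ep$ is small.

\medskip
\emph{Step 2: coercivity.} On $\Cy_{1/2}$ define
\[
h_j=\sum_{k\geq j}H_k,\qquad g_j=\sum_{k\geq j}\big(A(P,b)+\sA(H-b)\big)_k,\qquad d_j=\sum_{k\geq j}|U_k-H_k|,
\]
with $d_{I+1}=0$. The functions $h_j,g_j$ are bounded and $\partial_th_j=\Delta g_j$. Let $y_j=Z_j-h_j$ and $f_j=F_j-g_j$. We claim that for some $c>0$,
\begin{equation}\label{eq:coer}
y_jf_j\geq c\big[d_j^2+F_j(Z_j-M-2)_+\big]-C(d_{j+1}^2+e^2).
\end{equation}
Since $F_j\geq\alpha Z_j$, there is $L_1=L_1(M)$ such that $y_jf_j\geq Z_jF_j/4$ and $d_j\leq2Z_j$ where $Z_j\geq L_1$. This proves \eqref{eq:coer} on that set. Where $Z_j<L_1$, we use the local Lipschitz continuity of $A$ and the relation $g_j=\sum_{k\geq j}A_k(\,\cdot\,,H)+O(e)$. They give
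\[
y_j=U_j-H_j+O(d_{j+1}),\qquad f_j=a_j(\,\cdot\,,U_{j+1},\dots,U_I)(U_j-H_j)+O(d_{j+1}+e).
\]
Moreover $F_j(Z_j-M-2)_+\lesssim d_j^2$ there, because $Z_j>M+2$ forces $d_j\geq1$. The claim follows from $a_j\geq\alpha$.

\medskip
\emph{Step 3: decay of the excess.} We have $y_j=\sum_{k\geq j}(U-H)_k$ and $f_j=\sum_{k\geq j}(q+\sA(U-H))_k$. Therefore $\|y_j\|_*+\|f_j\|_*\leq Ce$ and, with norms taken on $\Cy_{1/2}$,
\[
\limsup_n\|Z_j^n-h_j\|_2^2+\|f_j\|_1^2+\|\min(|f_j|,L)\|_2^2\leq C(1+L)e .
\]
As $A$ is locally bounded, the inequality $|f_j|>L$ forces $|U|$ to exceed a level that tends to infinity with $L$. By the second term of the excess, for $L$ large
\[
\int_{\Cy_{1/2}}(|f_j|-L)_+\leq\gamma(L)\,e,\qquad\text{where }\gamma(L)\to0\text{ as }L\to\infty .
\]
Let $s_j=2^{j-I-1}$. We apply Proposition~\ref{prop:loc}, rescaled to $\Cy_{s_j}$, to $(Z_j^n,F_j^n)$ and $(h_j,g_j)$. Its assumptions hold for large $n$, with a constant depending only on $M$. Let $n\to\infty$. The lower limit of the left-hand side is at least $\int_{\Cy_{s_j/2}}y_jf_j+D_j(\Cy_{s_j/2})$. The negative part of $(Z_j^n-h_j)(F_j^n-g_j)$ is at most $C(1+Z_j^n+F_j^n)$, so it converges in $\Lp^1$. Set $X_{I+1}=0$ and
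\[
X_j=\int_{\Cy_{s_j/2}}\big[d_j^2+F_j(Z_j-M-2)_+\big]+D_j(\Cy_{s_j/2}).
\]
Using \eqref{eq:coer} on both sides, and $s_j=s_{j+1}/2$, we get
\[
X_j\leq CX_{j+1}+C\big(\gamma(L)+\eta(1+L)\big)e+C_\eta(e^2+\omega).
\]
We iterate from $j=I$ down to $j=i$. For $\theta<2^{-I-1}$, comparing $U$ with $H(0)$ gives
\[
E(\theta\ell)\leq C\theta^2e+C\theta^{-N-2}X_i\leq C\theta^2e+C\theta^{-N-2}\Big[\big(\gamma(L)+\eta(1+L)\big)e+C_\eta(e^2+\omega)\Big].
\]
In view of this and \eqref{eq:sig}, it remains to choose successively $\theta$, $L$, $\eta$ and $\ep$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
\emph{Step 1: interior convergence.} Let $P$ be a point given by Lemma~\ref{lem:dini}. We prove the following by downward induction on $i$: for $\kappa=1$ and some $M\geq2$,
\begin{equation}\label{eq:ind}
\limsup_{\ell\to0}|\bar U_\ell|\leq M-2\qquad\text{and}\qquad\lim_{\ell\to0}E(\ell)=0 .
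\end{equation}
For $i=I+1$ the vector is empty and there is nothing to prove. Assume \eqref{eq:ind} for $i+1$, and take $\theta$ from Lemma~\ref{lem:decay} for the corresponding $M$. For fixed $\ell$, as $\kappa\to0$, the quantities $|\bar U_\ell|$ and $E(\ell)$ of index $i$ tend to those of index $i+1$, by dominated convergence. Also $\sum_{m\geq0}\omega(\theta^m\ell)\to0$ as $\ell\to0$. Given $\ep_1>0$, we can thus choose $\ell$ and then $\kappa$ so that
\[
|\bar U_\ell|\leq M-1,\qquad E(\ell)+\sum_{m\geq0}\omega(\theta^m\ell)\leq\ep_1 .
\]
Denote by $E_m,\sigma_m,\bar U_m$ the values at radius $\theta^m\ell$, and note that $\sigma_0\lesssim E_0^{1/2}$. Let $\ep_1$ be small. As long as $|\bar U_0|,\dots,|\bar U_{m-1}|\leq M$, Lemma~\ref{lem:decay} applies at each step and gives
\[
\sum_{l\leq m}E_l\leq C\ep_1,\qquad\sum_{l\leq m}\sigma_l\leq C\ep_1^{1/2}.
\]
Let $b_m$ be the average of $U$, at radius $\theta^m\ell$, against a fixed probability density in $\mathscr D(\Cy_1)$. Then $|b_m-\bar U_m|\leq CE_m^{1/2}$. Moreover $|b_{l+1}-b_l|\leq C\sigma_l$, since this difference tests the rescaled $U$ against a fixed function of zero mean. Hence $|\bar U_m|\leq M-1+C\ep_1^{1/2}\leq M$, and the iteration never stops.

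So $E_m\to0$ and the means stay bounded. This extends to intermediate radii by inclusion of cylinders. Going back to $\kappa=1$ and enlarging $M$, we get \eqref{eq:ind} for $i$.

For $i=1$, \eqref{eq:ind} shows that the measure $D_1=\sum_{j,k}D_{jk}$ satisfies $D_1(\overline{\Cy_\ell(P)})=o(|\Cy_\ell|)$ for $\lambda$-a.e. $P$. Covering by parabolic boxes, one sees that the set of such points is $D_1$-negligible. Since $D_1\leq\lambda$, we conclude that $D_1=0$. By \eqref{eq:defect}, $u^n\to u$ in $\Lp^2_{loc}(O)$.

\medskip
\emph{Step 2: the final time.} For $s\geq T/2$ let $W_n^s=\int_s^TJ_n$ and $W^s=\int_s^TJ$. By \eqref{eq:pos}, \eqref{d1} and \eqref{d6}, $S_n(s)$ is bounded in $\Hs^{-1}$ and $W_n^s$ in $\Lp^\infty\cap\Hs^1$, uniformly in $n$ and $s$. Fix $s_0\in\,]T/2,T[$. For small $h$ and a.e. $s\in[T-2h,T-h]$, \eqref{d6} gives $\int_{T-h}^T\!\int S_nJ_n\leq\int S_n(s)W_n^{s_0}$. Averaging in $s$,
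\[
\limsup_n\int_{T-h}^T\!\int S_nJ_n\leq\Big\langle\fint_{T-2h}^{T-h}S(s)\,\dd s,\ W^{s_0}\Big\rangle .
\]
Along a sequence $h\to0$, the averages on the right converge weakly in $\Hs^{-1}$. As $s_0\to T$, $W^{s_0}\rightharpoonup0$ in $\Hs^1$. So the left-hand side tends to $0$ with $h$, and $S_n^2$ does not concentrate at $t=T$.
\end{proof}

\subsection{Two counterexamples}\label{sub:cex}

The first example uses a staircase laminate, in the spirit of \cite{CFM}. For convex integration in parabolic problems, see \cite{MRS}.

\begin{proof}[Proof of Theorem~\ref{thm:cex} $(i)$]
\emph{Step 1: the staircase.} We build two smooth pairs $(z,w)$ and $(v,p)$ with $\partial_tz=\partial_x^2w$ and $\partial_tv=\partial_x^2p$. These equations are preserved if we add a multiple of $\mathcal L\ffi:=(\partial_x^2\ffi,\partial_t\ffi)$. Suppose that both pairs are constant on an open set $O$. A \emph{move} consists in adding to each of them a multiple of the same $\mathcal L\ffi$, where $\ffi$ is given by Lemma~\ref{lem:osc} with an error $\eta$ as small as we wish.

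If a move raises one component from $c$ to $c'$ on the set $O'$ of that lemma, with $\theta=(1-s)c/c'$, then on the whole of $O$ this component stays in $[sc,c']$ and the other one is unchanged, up to arbitrarily small errors.

Let $\sz_k=2^k$ and $\sw_k=k^32^k$, and let $k_0$ be large. We start from the constant pairs $(z^0,w^0)=(\sz_{k_0},\sw_{k_0})$ and $(k_0^6,k_0^6)$, and from $O_{k_0}=\,]\frac14,\frac12[\,\times\,]-\frac18,\frac18[$. Suppose that the pairs equal $(\sz_k,\sw_k)$ and $(k^6,k^6)$ on $O_k$. Stage $k$ consists of two moves:
\begin{itemize}
\item in $O_k$, raise $z$ to $\sz_{k+1}$ and $v$ to $(k+1)^6$, with $\theta=(1-k^{-2})\sz_k/\sz_{k+1}$;
\item in the set where these values are reached, raise $w$ to $\sw_{k+1}$ and $p$ to $(k+1)^6$, with $\theta=(1-k^{-2})\sw_k/\sw_{k+1}$.
\end{itemize}
Call $O_{k+1}\Subset O_k$ the set produced by the second move. Since $\theta\leq\frac12$, after stage $k$ we have on $O_k$
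\begin{equation}\label{eq:stage}
1\leq w/z\leq2k^5,\qquad v=k^6+O(k^5),\qquad p=k^6+O(k^5).
\end{equation}
Moreover $|O_{k+1}|\sz_{k+1}\sw_{k+1}\geq(1-k^{-2})^4|O_k|\sz_k\sw_k$, so $|O_k|\sz_k\sw_k$ is bounded from below.

For $n\geq k_0$, define $(z_n,w_n)$ and $(v_n,p_n)$ by performing the stages $k<n$, followed by one extra move in $O_n$. This move leaves $(v,p)$ unchanged and raises $z$ to $\sw_n/2$ on a set $O_n^*$, with $\theta=\sz_n/\sw_n$. Then \eqref{eq:stage} holds on $O_n$ with $k=n$. We have $(z_n,w_n)=(z^0,w^0)+\mathcal L\Phi_n$ for some $\Phi_n\in\mathscr D(O_{k_0})$. Hence, for some $c_0>0$,
\begin{equation}\label{eq:conc}
\int z_n\,\dd x=z^0,\qquad\int_0^1w_n\,\dd t=w^0,\qquad\int_{Q_T}z_n^2\leq\int_{Q_T}z_nw_n=z^0w^0,\qquad\int_{O_n^*}z_n^2\geq c_0 .
\end{equation}
The first identity also gives $|O_n|\lesssim2^{-n}$.

Let $\mu_n=w_n/z_n$ and $b_n=p_n/v_n$. By \eqref{eq:stage}, $1\leq\mu_n\leq v_n/2$ and $\frac12\leq b_n\leq2$, and $b_n$ converges uniformly to a function $b_\infty$. Outside the compact null set $\Sigma=\bigcap_k\overline{O_k}$, the sequence $\mu_n$ is locally independent of $n$ for $n$ large. We call its limit $\mu_\infty$. Finally, $v_n\geq k^6/2$ on $O_k$ for $n\geq k$.

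\medskip
\emph{Step 2: the coefficients.} For all three species, let $\rho^n$ be the heat kernel at time $t_n$. We choose $t_n$ strictly decreasing to $0$, so fast that $v_n\star\rho^n\geq v_n/2$ and $z_n\star\rho^n\geq z_n/2$. Take $u_2^n=v_n$ and $u_3^n=2+e^{-4\pi^2t}\cos(2\pi x)$, which solves the heat equation. Then
\[
\tilde u_3^n=2+e^{-4\pi^2(t+t_n)}\cos(2\pi x),
\]
and we use the same formula for $n=\infty$, with $t_\infty=0$. At a point where the cosine does not vanish, and in particular near $\overline{O_{k_0}}$, the value of $\tilde u_3^n$ determines $n$. Outside $O_{k_0}$, the functions $b_n$ and $\mu_n$ are constants independent of $n$.

The formula $a_2(t,x,\tilde u_3^n(t,x))=b_n(t,x)$, $k_0\leq n\leq\infty$, therefore defines a continuous function on a compact set. We extend it by Tietze's theorem, with values in $[\frac12,2]$.

Now consider the closure of the union of the graphs of $(\tilde u_2^n,\tilde u_3^n)$, $n<\infty$. The points added by the closure have last coordinate $\tilde u_3^\infty(t,x)$. None of them lies above $\Sigma$, because $\tilde u_2^n\geq k^6/4$ on the neighbourhood $O_k$ of $\Sigma$ for $n\geq k$. On this closed set we put $a_1=\mu_n(t,x)$ when the last coordinate is $\tilde u_3^n(t,x)$, $n\leq\infty$. This function is continuous and satisfies $1\leq a_1\leq v_2$. We extend it by Tietze's theorem and replace the extension by $\max(1,\min(a_1,v_2))$.

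The last two equations of \eqref{NL} now hold, and the first one becomes
\[
\partial_tu_1^n-\partial_x^2(\mu_nu_1^n)=-\nu_n,\qquad\nu_n=\ep\,u_1^n\tilde u_1^n .
\]
By \cite[Theorem 2]{M}, it has a non-negative $\Lp^2$ solution with datum $z^0$.

\medskip
\emph{Step 3: loss of mass.} By (M2), $\xi=z_n-u_1^n\geq0$. So $\|\nu_n\|_{\Lp^1}\leq\ep z^0w^0$, and $\Xi(t)=\int_0^t\mu_n\xi$ satisfies $0\leq\Xi\leq w^0$. Multiplying $\xi=\partial_x^2\Xi+\int_0^t\nu_n$ by $\partial_t\Xi$, we get
\[
\int_{Q_T}\xi^2\leq\int_{Q_T}\mu_n\xi^2\leq w^0\|\nu_n\|_{\Lp^1}\leq C\ep .
\]
By \eqref{eq:conc}, $\int_{O_n^*}u_1^n\tilde u_1^n\geq c_0/2-C\sqrt\ep$, which is at least $c_0/4$ once $\ep$ is fixed small enough. Since $|O_n^*|\to0$, no subsequence of $(\nu_n)_n$ is uniformly integrable on $\{t\leq\frac12\}$.

Suppose that a subsequence converges to a solution $u$ of \eqref{LOC}. By Theorem~\ref{thm:main} $(i)$, we may assume that $u_1^n$, $\tilde u_1^n$ and $\mu_nu_1^n$ converge in $\Lp^1$ and a.e. Test the first equations of \eqref{NL} and \eqref{LOC} with a cut-off $\vartheta(t)\geq0$ equal to $1$ on $[0,\frac12]$. This gives $\int\vartheta\nu_n\to\ep\int\vartheta u_1^2$. By Scheffé's lemma $\vartheta\nu_n$ converges in $\Lp^1$, a contradiction.
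\end{proof}

The mechanism of the second example is the known Turing instability of non-local models, see \cite{BLMP,DFM}.

\begin{proof}[Proof of Theorem~\ref{thm:cex} $(ii)$]
Choose $a$ as in the statement, with $a(1)=1$ and $a'(1)=4$. Let $\chi\in\mathscr D(\R)$ be even and non-negative, with $\sum_{k\in\mathbb Z}\chi(\cdot+k)=1$. Put $c=\cos(2\pi nx)$, and let $\rho^n$ be the periodization of $n\chi(nx)(1-c)$. If $u$ is even and $1/n$-periodic, then
\[
u\star\rho^n=m_0-m_1c,\qquad\text{where }m_j=\int_\T u\cos(2\pi jnx)\,\dd x .
\]
Given continuous functions $|m_1|\leq m_0\leq e^T$ of time, the resulting linear equation has a non-negative, even, $1/n$-periodic solution. Its first two moments satisfy the same bounds and are Lipschitz, with a constant depending only on $n$. Schauder's theorem thus provides a solution $u^n$. With constants independent of $n$, its moments satisfy
\begin{align*}
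m_0'&=m_0-m_0^2+m_1^2,\\
m_1'&=m_1\Big(4\pi^2n^2\Big[a'(m_0)\frac{m_0+m_2}2-a(m_0)+O(m_1)\Big]+O(1)\Big),\\
m_2'&=-16\pi^2n^2\big[a(m_0)m_2+O(m_1)\big]+O(1).
\end{align*}
In particular $m_1$, which starts from $e^{-n}/2$, stays positive.

Any cluster point of $u^n$ is independent of $x$. If it solves the local problem, it is therefore equal to $1$. Along the corresponding subsequence, the first equation gives $m_0\to1$ uniformly, and then $\int_0^1m_1^2\to0$. The third one gives $\int_0^1m_2\to0$. The second one then yields
\[
\frac{\log m_1(1)-\log m_1(0)}{4\pi^2n^2}\longrightarrow\frac{a'(1)}2-a(1)=1 .
\]
This is impossible, since the numerator is at most $n+1+\log2$.
\end{proof}

\section{Comments}\label{sec:com}

\subsection{The uniqueness question for the dual equation}

The staircase gives a negative answer to \cite[Question 1]{M}.

\begin{Propo}
Let $N=T=1$. There exist $\mu\geq1$, belonging to $\Lp^p(Q_T)$ for all $p<\infty$, and a non-zero function $\Theta\in\Lp^\infty(0,T;\Hs^1)\cap\Lp^2(0,T;\Hs^2)\cap\mathscr C^0([0,T];\Lp^2)$ such that
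\[
\mu^{-1/2}\partial_t\Theta,\ \mu^{1/2}\Delta\Theta\in\Lp^2(Q_T),\qquad\partial_t\Theta+\mu\Delta\Theta=0,\qquad\Theta(T,\cdot)=0 .
\]
\end{Propo}

\begin{proof}
Take $\mu=\mu_\infty$ from Subsection~\ref{sub:cex}. By \eqref{eq:stage} and $|O_k|\lesssim2^{-k}$, $\mu_n\to\mu$ in every $\Lp^p$, $p<\infty$. Since $\mu_nz_n^2$ is bounded in $\Lp^1$, the pair $(z_n,w_n)$ converges in $\Lp^1$ to its pointwise limit $(z,w)$. If the errors in the moves are small enough, $\Phi_n$ and $\partial_x\Phi_n$ converge uniformly. The limit $\Phi$ satisfies $\mathcal L\Phi=(z-z^0,w-w^0)$, vanishes at $t=T$ and has the regularity listed in the statement. Fatou's lemma outside $O_n^*$ and \eqref{eq:conc} give
\[
\int_{Q_T}\partial_t\Phi\,\Delta\Phi=\int_{Q_T}zw-z^0w^0\leq-c_0<0 .
\]
Let $f=\partial_t\Phi+\mu\Delta\Phi$, so that $\mu^{-1/2}f\in\Lp^2$, and let $\hat\mu_k=\min(\mu,k)$. By (M1), we can solve $\partial_t\Psi_k+\hat\mu_k\Delta\Psi_k=(\hat\mu_k/\mu)^{1/2}f$, $\Psi_k(T,\cdot)=0$, with uniform bounds. As $\int_{Q_T}\partial_t\Psi_k\Delta\Psi_k=\frac12\|\nabla\Psi_k(0)\|_{\Lp^2}^2\geq0$, we have
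\[
\int_{Q_T}\hat\mu_k|\Delta\Psi_k|^2\leq\int_{Q_T}\mu^{-1/2}f\;\hat\mu_k^{1/2}\Delta\Psi_k .
\]
A weak cluster point $\Psi$ has the listed regularity and solves $\partial_t\Psi+\mu\Delta\Psi=f$, $\Psi(T,\cdot)=0$. By lower semicontinuity, $\int\partial_t\Psi\,\Delta\Psi=\int f\Delta\Psi-\int\mu|\Delta\Psi|^2\geq0$. Hence $\Psi\neq\Phi$, and we take $\Theta=\Phi-\Psi$.
\end{proof}

Moussa's motivation for this question was to drop the assumption of a bounded cluster point for $(\mu_n)_n$ in his compactness result \cite[Lemma 1]{M}. Without it, his duality estimate still bounds $\mu_nz_n^2$ in $\Lp^1$, so our Lemma~\ref{lem:comp} gives compactness in $\Lp^q(Q_T)$ for every $q<2$. By \eqref{eq:conc}, compactness in $\Lp^2(Q_T)$ is false.

\subsection{Perspectives}

Three questions are left open. First, for sub-affine rates we do not know where the threshold lies between continuous and $\mathscr C^2$ coefficients. Second, for smooth coefficients and rates of faster growth, Theorem~\ref{thm:main} $(i)$ gives compactness but we cannot exclude a loss of mass. Third, Theorem~\ref{thm:cex} $(ii)$ uses a non-affine coefficient and data that vary with $n$. It does not settle the limit, for arbitrary kernels, in the fully coupled affine system \eqref{SKT}.

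\section{Appendix}

We use the following results of \cite{M}, with the numbering of the arXiv version, for $\mu\in\Lp^\infty(Q_T)$ with $\mu\geq\alpha$.
\begin{itemize}
\item[(M1)] (Proposition 1.) For $f\in\Lp^2(Q_T)$, the problem $\partial_t\Psi+\mu\Delta\Psi=f$, $\Psi(T,\cdot)=0$ has a solution with
\[
\|\Psi\|_{\Lp^\infty(0,T;\Hs^1)}^2+\|\mu^{1/2}\Delta\Psi\|_{\Lp^2}^2\leq C_N(1+\|\mu\|_{\Lp^1})\|\mu^{-1/2}f\|_{\Lp^2}^2 .
\]
\item[(M2)] (Theorem 3 and Proposition 2.) For $g\in\Lp^2(Q_T)$ and $z^0\in\Lp^2(\T^N)$, the equation $\partial_tz-\Delta(\mu z)=g$ with datum $z^0$ has a unique solution in $\Lp^2(Q_T)$. It is non-negative if $g$ and $z^0$ are.
\item[(M3)] (Proposition 3.) If $\alpha\leq\mu_n\leq C$, $\mu_n$ converges in $\Lp^1(Q_T)$ and $(g_n,z_n^0)$ converges weakly in $\Lp^2$, then the corresponding solutions converge in $\Lp^2(Q_T)$.
\end{itemize}
Theorem 2 of \cite{M} states that \eqref{NL} has a non-negative $\Lp^2$ solution for non-negative $\Lp^2$ data, under the assumptions of case $(c)$ of Theorem~\ref{thm:main}.

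We also use the weak type estimate for parabolic singular integrals \cite[Chapter I, \S5]{Stein}. If $\Gamma_c$ is the fundamental solution of $\partial_t-c\Delta$ on $\R^{1+N}$, then
\begin{equation}\label{eq:weak}
\big|\{|\Delta\Gamma_c*f|>\ep\}\big|\leq\frac{C_N}{c\,\ep}\|f\|_{\Lp^1}
\end{equation}
for test functions $f$. By convolution, this extends to every compactly supported $f\in\Lp^1$ for which the distribution $\Delta\Gamma_c*f$ is a locally integrable function.

\begin{lem}\label{lem:osc}
Let $O\subset\R^2$ be a bounded open set, $\theta,\eta\in\,]0,1[$ and $\mathbf e\in\{(1,0),(0,1)\}$. There exist $\ffi\in\mathscr D(O)$ and an open set $O'\Subset O$ with $|O'|\geq(1-\eta)\theta|O|$, such that $\mathcal L\ffi=(\partial_x^2\ffi,\partial_t\ffi)$ equals $\mathbf e$ on $O'$ and stays everywhere within distance $\eta$ of the segment $[-\frac\theta{1-\theta},1]\,\mathbf e$. Moreover $|\ffi|+|\partial_x\ffi|\leq\eta$.
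\end{lem}

\begin{proof}
Take a smooth $1$-periodic function $p$ of zero mean, with values in $[-\frac\theta{1-\theta},1]$, equal to $1$ on an interval of length $(1-\eta/2)\theta$. Let $P_1,P_2$ be periodic, with $P_1'=P_2''=p$. Take $\chi\in\mathscr D(O)$ with $0\leq\chi\leq1$, equal to $1$ on an open set of measure at least $(1-\eta/3)|O|$. For $j$ large, $\ffi=j^{-2}\chi\,P_2(jx)$ works when $\mathbf e=(1,0)$, and $\ffi=j^{-1}\chi\,P_1(jt)$ works when $\mathbf e=(0,1)$.
\end{proof}

\end{document}
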